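# The Gauss–Bonnet theorem for arbitrary metrics on the noncommutative two-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in closed form the total curvature of the Laplace–Beltrami operator of an arbitrary metric and an arbitrary volume density on the noncommutative two-torus. Every metric has two canonical densities, one for each orientation, and the Gauss–Bonnet theorem holds for both. The formula also decides the question for the operators already in use. Gauss–Bonnet holds for the Sukochev–Zanin Laplacian of every Riemannian metric. It holds for the Ha–Ponge Laplacian if and only if the entries of the metric commute. We prove the Gauss–Bonnet conjecture of Dąbrowski and Sitarz for oriented Dirac operators, and show that it fails without orientation. Finally, we construct metrics of constant curvature $+1$ and $-1$.

## 1. Introduction

### 1.1 The problem

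Let $\theta\in\mathbb R$, and let $\mathcal A$ be the smooth noncommutative torus generated by unitaries with $U_2U_1=e^{2\pi i\theta}U_1U_2$. Write $U^n=U_1^{n_1}U_2^{n_2}$. Let $\tau$ be the canonical trace and $\delta_1,\delta_2$ the derivations $\delta_j(U^n)=n_jU^n$. Elements of $\mathcal A$ act on $L^2(\mathcal A,\tau)$ by left multiplication. We identify $a\in\mathcal A$ with $aI\in M_2(\mathcal A)$, and write $\operatorname{tr}$ for the sum of the diagonal entries. Both $\mathcal A$ and $M_2(\mathcal A)$ are closed under holomorphic functional calculus.

A *density* is a positive invertible $\nu\in\mathcal A$. A *Hermitian metric* is a positive invertible $g\in M_2(\mathcal A)$, and we write $g^{-1}=(g^{ij})$. We call $g$:

- *real* if its entries are selfadjoint, that is, $g_{12}=g_{21}$ (these are Rosenberg's metrics [Ro]);
- *Riemannian* if both $g$ and $g^{-1}$ are real (the definition in [HP, SZ]);
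- *self-compatible* if it is real and its entries commute.

The Laplace–Beltrami operator of Ha and Ponge [HP] is
$$\Delta_{g,\nu}=\nu^{-1}\sum_{i,j}\delta_i\,\nu^{1/2}g^{ij}\nu^{1/2}\,\delta_j .$$
Its kernel consists of the scalars. Its *total curvature* is
$$\mathcal K(g,\nu)=12\pi\big(\zeta_{\Delta_{g,\nu}}(0)+1\big),$$
which is $12\pi$ times the constant term in the expansion of the heat trace. For $\theta=0$, $g$ real and $\nu=\sqrt{\det g}$, this is the integral of the Gaussian curvature. The *Gauss–Bonnet theorem* is the statement $\mathcal K=0$.

Two substitutes for $\sqrt{\det g}$ are in use:
$$\nu_{\rm HP}(g)=\exp\big(\tfrac12\operatorname{tr}\log g\big),\qquad 
\nu_{\rm sp}(g)=\frac1\pi\int_{\mathbb R^2}e^{-\sum g^{ij}\xi_i\xi_j}d\xi=\frac1{2\pi}\oint\Big(\sum g^{ij}\xi_i\xi_j\Big)^{-1}.$$
Throughout, $\oint$ is the integral over the unit circle $|\xi|=1$ with respect to arc length. The first density defines the Laplacian of Ha and Ponge. The second defines the Laplacian of Sukochev and Zanin [SZ], and is called the spectral density in [Po].

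### 1.2 Previous results

Connes and Tretkoff [CT] proved Gauss–Bonnet for conformal deformations of the standard flat metric. Fathizadeh and Khalkhali [FK] treated all constant conformal structures, and Connes and Moscovici [CM] gave a variational proof. Lesch and Moscovici [LM] extended the conformal theory to Heisenberg modules.

Beyond the conformally flat case, Ghorbanpour and Khalkhali [GK] proved the theorem for metrics whose entries are functions of one selfadjoint element. Dąbrowski and Sitarz proved it for an asymmetric Dirac operator depending on one element [DS2]. For Dirac operators with a general frame they verified it to second order in perturbation theory, and conjectured that it holds exactly [DS1].

For general metrics, the heat expansion was obtained in [SZ], and resolvents and complex powers were constructed by Lee and Ponge [LP1, LP2]. To our knowledge the value of $\mathcal K$ was not known. Ponge has announced in lectures a topological version of Gauss–Bonnet for general metrics, and [LP2] lists an extension of Gauss–Bonnet as in preparation. We have not seen a written account. Theorem 2 shows that such an extension cannot be the identity $\mathcal K(g,\nu_{\rm HP}(g))=0$. The obstructions found in [Go] concern Rosenberg's algebraically defined curvature, which is a different quantity.

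### 1.3 New results

Put
$$J=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\qquad w=\xi_1+i\xi_2,\qquad z=w/\bar w,\qquad \nabla f=i\big(\xi_1\delta_2(f)-\xi_2\delta_1(f)\big).$$
The derivation $\nabla$ always acts only on the letter that follows it. It preserves selfadjointness.

**Theorem 1 (Gauss–Bonnet for every metric).** *Let $g$ be a Hermitian metric.*

*(a) For each sign, the set $\{b=b^*\in\mathcal A:\ g^{-1}\pm bJ\ge0\}$ has a greatest element, which is positive and invertible. Denote its inverse by $\nu_\pm(g)$. Then $\nu_\pm(cgc^*)=c\,\nu_\pm(g)\,c^*$ for invertible $c\in\mathcal A$, and $\nu_\pm(g)=\sqrt{\det g}$ for self-compatible $g$. Moreover,*
$$\nu_+(g)^{-1}+\nu_-(g)^{-1}=2\,\nu_{\rm sp}(g)^{-1}.$$

*(b) Let $\nu$ be any density, and put $b_\pm=\nu^{1/2}\nu_\pm(g)^{-1}\nu^{1/2}$ and $p=\sum\nu^{1/2}g^{ij}\nu^{1/2}\xi_i\xi_j$. On the unit circle expand $p^{-1}=\sum_{n\in\mathbb Z}G_nz^n$, and set $G=G_0$ and $F=\sum_{n\ge0}G_nz^n$. Then*
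$$\mathcal K(g,\nu)=-3\pi\oint\tau\big(2\,\nabla b_+\,F\,\nabla b_-\,F^*-\nabla b_+\,G\,\nabla b_-\,G\big).\tag{1}$$

*(c) In particular, $\mathcal K(g,\nu_+(g))=\mathcal K(g,\nu_-(g))=0$.*

Reversing the orientation exchanges $\nu_+$ and $\nu_-$. Section 7 shows that this dependence on orientation is unavoidable for real metrics.

**Theorem 2 (the existing Laplacians).**

*(a) If $g$ is Riemannian, then $\mathcal K(g,\nu)\le0$ for every density $\nu$, with equality if and only if $\nu$ is a scalar multiple of $\nu_{\rm sp}(g)$. In particular, Gauss–Bonnet holds for the Sukochev–Zanin Laplacian of every Riemannian metric.*

*(b) If $g$ is Riemannian, then $\mathcal K(g,\nu_{\rm HP}(g))=0$ if and only if $g$ is self-compatible. Otherwise it is strictly negative.*

*(c) Every Hermitian metric satisfies $\mathcal K(g,\nu_{\rm sp}(g))\ge0$. For real $g$, equality holds if and only if $g$ is Riemannian.*

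For example, the metric $\operatorname{diag}(e^{U_1+U_1^*},e^{U_2+U_2^*})$ is flat when $\theta\in\mathbb Z$. Its Ha–Ponge Laplacian violates Gauss–Bonnet for every $\theta\notin\mathbb Z$.

Next put $\partial=\delta_1+i\delta_2$ and $\bar\partial=\delta_1-i\delta_2$. Every first-order operator has the form $D=c_0\bar\partial+c_1\partial+c_2$ with $c_j\in\mathcal A$. It is elliptic if $c_0+c_1z$ is invertible for $|z|=1$. Call it *oriented* if one of $c_0+c_1z$ and $c_0z+c_1$ is invertible on the whole disc $|z|\le1$. The associated Dirac operator is $\mathcal D=\left(\begin{smallmatrix}0&D^*\\ D&0\end{smallmatrix}\right)$.

The operators $\sum\sigma^j\big(e_j^l\delta_l+\frac12\delta_l(e^l_j)\big)$ of [DS1] have this form. Their coefficients lie in the opposite algebra, which only changes the sign of $\theta$.

**Theorem 3 (the Dąbrowski–Sitarz conjecture).** *If $D$ is oriented, then*
$$\zeta_{\mathcal D^2}(0)+\dim\ker\mathcal D=0 .$$
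*Every $D$ that can be deformed through elliptic operators to one with scalar coefficients is oriented. For irrational $\theta$ the identity fails for some elliptic, non-oriented operators of the form considered in* [DS1].

The local heat coefficient defines a Gaussian curvature $\kappa(g,\nu)\in\mathcal A$; see Section 8.

**Theorem 4 (constant curvature).** *Use either the rule $\nu_{\rm HP}$ or the rule $\nu_{\rm sp}$ to assign densities. Every real metric $g$ sufficiently close to $I$ has a conformal deformation $e^{\varphi/2}ge^{\varphi/2}$, with $\varphi=\varphi^*\in\mathcal A$, whose curvature is a scalar. This scalar is $0$ if $g$ is Riemannian and the rule is $\nu_{\rm sp}$.*

*If $\theta\notin\mathbb Z$, there is a Riemannian metric with $\kappa(g,\nu_{\rm HP}(g))=-1$, and there is a real metric with $\kappa(g,\nu_{\rm sp}(g))=+1$.*

The method is to factor the principal symbol into a part holomorphic inside the unit disc and a part holomorphic outside it. The noncommutative residue vanishes on each of these two classes of symbols by Cauchy's theorem. Neither the rearrangement lemma nor computer algebra is needed.

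## 2. The heat coefficient and its variation

The material in this section is standard in substance. We include proofs in the generality we need.

Let $\Psi$ be the algebra of formal symbols $q=\sum_{j\ge0}q_{m-j}$, $m\in\mathbb Z$, where $q_l:\mathbb R^2\setminus0\to\mathcal A$ is smooth and homogeneous of degree $l$. Its product is that of Connes' calculus [Co, HLP]:
$$q\# q'=\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha q\;\delta^\alpha(q').$$
We identify differential operators with their symbols and usually omit $\#$. A symbol with invertible leading term is invertible in $\Psi$. The noncommutative residue
$$\operatorname{Res}q=\oint\tau(q_{-2})$$
is a trace on $\Psi$ [FW].

Let $\mathcal P$ be the set of second-order differential operators whose principal symbol $p(\xi)$ is positive and invertible for $\xi\neq0$. For $P\in\mathcal P$, replacing each $\delta_j$ by $\delta_j+\xi_j$ gives an operator
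$$P^{(\xi)}=p(\xi)+P_1(\xi)+P,$$
where $P_1(\xi)$ has order one and is linear in $\xi$. Define $\mathcal A$-valued functions by
$$r_{-1}=0,\qquad r_0=(p(\xi)-\lambda)^{-1},\qquad r_j=-r_0\big(P_1(\xi)r_{j-1}+Pr_{j-2}\big).\tag{2}$$
They satisfy $r_j(t\xi,t^2\lambda)=t^{-2-j}r_j(\xi,\lambda)$ for $t>0$. Set
$$R(P)=\int_{\mathbb R^2}r_2(\xi,-1)\,d\xi\in\mathcal A,\qquad A(P)=\tau(R(P)).$$

**Lemma 2.1.** *If $P\in\mathcal P$ is formally selfadjoint and nonnegative, then for $f\in\mathcal A$ and $t\downarrow0$,*
$$\operatorname{Tr}(fe^{-tP})=t^{-1}\int\tau(fe^{-p(\xi)})\,d\xi+\tau(fR(P))+O(t^{1/2}).$$
*Consequently $A(P)=\zeta_P(0)+\dim\ker P$.*

*Proof.* We follow the method of [SZ]. The operator $P$ is selfadjoint on the second Sobolev space [HLP]. Let $\Gamma$ be the positively oriented boundary of $\{|\lambda|\le1\}\cup\{|\arg\lambda|\le\pi/4\}$.

Put $s=r_0+r_1+r_2$. For $t\le 1$ and $\lambda\in t^{-1}\Gamma$, the recursion (2) gives
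$$(P^{(\xi)}-\lambda)s=1+O\big((|\xi|^2+|\lambda|)^{-3/2}\big).$$
Since $P(uU^n)=(P^{(n)}u)U^n$ and $\|(P-\lambda)^{-1}\|=O(|\lambda|^{-1})$, we get
$$\langle f(P-\lambda)^{-1}U^n,U^n\rangle=\tau(fs(n,\lambda))+O\big(|\lambda|^{-1}(|n|^2+|\lambda|)^{-3/2}\big).$$
The errors sum over $n\in\mathbb Z^2$ to $O(|\lambda|^{-3/2})$. Integrating against $e^{-t\lambda}$ gives
$$\operatorname{Tr}(fe^{-tP})=\sum_{j=0}^2t^{j/2}\sum_n\tau\big(fh_j(\sqrt t\,n)\big)+O(t^{1/2}),\qquad h_j(\xi)=\frac i{2\pi}\int_\Gamma e^{-\lambda}r_j(\xi,\lambda)\,d\lambda .$$

The $h_j$ are Schwartz functions because $p(\xi)\ge c|\xi|^2$. By Poisson summation, the inner sum is $t^{-1}\int\tau(fh_j)+O(t^\infty)$. Now $h_0=e^{-p}$ and $h_1$ is odd. By homogeneity and analyticity, $\int r_2(\xi,\lambda)\,d\xi=-R(P)/\lambda$, so $\int h_2=R(P)$. The last assertion follows by the Mellin transform. ∎

The next lemma is the analogue of the variation formula for the residue determinant on a manifold [Sc].

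**Lemma 2.2.** *For a smooth path $P_s$ in $\mathcal P$, we have $\frac d{ds}A(P_s)=-\frac12\operatorname{Res}(\dot P_sP_s^{-1})$.*

*Proof.* Use the product $\#$ on formal sums of functions that are jointly homogeneous in $(\xi,\lambda)$, with $\lambda\le0$ of weight two. By (2), $r=\sum r_j$ is the inverse of $P_s-\lambda$. Hence $\dot r=-r\#\dot P_s\#r$ and $\partial_\lambda r=r\#r$.

Integration by parts in $\xi$ and in $\delta$ shows that the trace $\tau$ of each component of a $\#$-commutator is a $\xi$-divergence. In degree $-4$, at $\lambda=-1$, it is the divergence of a smooth field of size $O(|\xi|^{-3})$, so its integral is zero. Therefore
$$\frac d{ds}A(P_s)=-\int\partial_\lambda f(\xi,-1)\,d\xi,\qquad f=\tau\big((\dot P_s\#r)_{-2}\big).$$
Euler's identity gives $\operatorname{div}_\xi(\xi f)=-2\lambda\,\partial_\lambda f$. By the divergence theorem,
$$\int\partial_\lambda f(\xi,-1)\,d\xi=\frac12\lim_{\rho\to\infty}\oint\rho^2f(\rho\xi,-1)=\frac12\oint f(\xi,0)=\frac12\operatorname{Res}(\dot P_sP_s^{-1}).\qquad∎$$

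**Corollary 2.3.** *Let $P\in\mathcal P$.*

*(a) $A(\nu^{-1/2}P\nu^{-1/2})=A(P)$ for every density $\nu$.*

*(b) If $X$ is a differential operator of order at most one, with symbol $x(\xi)$ in degree one, then*
$$A(P+X)=A(P)-\tfrac12\operatorname{Res}(XP^{-1})+\tfrac14\oint\tau(xp^{-1}xp^{-1}).$$

*Proof.* For (a), which is the conformal invariance of [CM], take $P_s=\nu^{-s/2}P\nu^{-s/2}$. Then $\operatorname{Res}(\dot P_sP_s^{-1})=-\operatorname{Res}(\log\nu)=0$.

For (b), take $P_s=P+sX$. Then $XP_s^{-1}=XP^{-1}-s(XP^{-1})^2$ modulo symbols of order $-3$. Integrate over $s\in[0,1]$. ∎

## 3. Holomorphic symbols and Dirac operators

Let $\Psi_+\subset\Psi$ consist of the symbols whose component of each degree $m$ has the form $\bar w^mf(z)$, where $f$ is $\mathcal A$-valued and holomorphic near the closed unit disc. Define $\Psi_-$ by exchanging $w$ and $\bar w$.

The symbols of $\partial$ and $\bar\partial$ are $w$ and $\bar w$. So both classes contain all differential operators. The symbol of
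$$S=\partial\,\bar\partial^{-1}$$
is $z$. Thus $S\in\Psi_+$ and $S^{-1}\in\Psi_-$.

**Lemma 3.1.** *The sets $\Psi_\pm$ are subalgebras on which $\operatorname{Res}$ vanishes. An element of $\Psi_\pm$ whose leading function $f$ is invertible on the closed disc has its inverse in $\Psi_\pm$.*

*Proof.* By symmetry it suffices to treat $\Psi_+$. The functions $\bar w^mf(z)$ are stable under products and under $\delta_j$. They are also stable under $\xi$-derivatives, because
$$\partial_w(\bar w^mf)=\bar w^{m-1}f',\qquad\partial_{\bar w}(\bar w^mf)=\bar w^{m-1}(mf-zf').$$
So $\Psi_+$ is an algebra. The statement about inverses follows by inverting the leading term and summing a formal geometric series.

On the unit circle, $\bar w^{-2}f(z)=zf(z)$ contains only positive powers of $z$. Its integral is zero. ∎

**Proposition 3.2.** *If $D$ is oriented, then $A(D^*D)=A(DD^*)=0$.*

*Proof.* The adjoint of an oriented operator is oriented, so it suffices to treat $D^*D$. By symmetry, assume that $c_0+c_1z$ is invertible for $|z|\le1$. For $0\le s\le1$ put
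$$D_s=\bar\partial+s\,c_0^{-1}(c_1\partial+c_2),\qquad a_s=1-s+s\,c_0^*c_0,\qquad P_s=D_s^*a_sD_s .$$
This is a path in $\mathcal P$ from $\delta_1^2+\delta_2^2$ to $D^*D$. By Lemma 3.1, $D_s^{-1}\in\Psi_+$ and $(D_s^*)^{-1}\in\Psi_-$. Since $\operatorname{Res}$ is a trace,
$$\operatorname{Res}(\dot P_sP_s^{-1})=\operatorname{Res}\big(\dot D_s^*(D_s^*)^{-1}\big)+\operatorname{Res}(\dot a_sa_s^{-1})+\operatorname{Res}(\dot D_sD_s^{-1}),$$
and each term vanishes by Lemma 3.1. So $A(P_s)$ is constant. Finally $A(P_0)=0$, because $r_2=0$ for the flat Laplacian. ∎

**Proof of Theorem 3.** The first assertion follows from Proposition 3.2 and Lemma 2.1.

Among elliptic operators, being oriented is an open condition. It is also closed. Indeed, by the maximum principle, the norm of $(c_0+c_1z)^{-1}$ on the disc is bounded by its maximum on the circle, and a limit of elements with uniformly bounded inverses is invertible. An elliptic operator with scalar coefficients has $|c_0|\ne|c_1|$, so it is oriented. This proves the second assertion.

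For the third, let $e\in\mathcal A$ be a nontrivial projection [Ri] and put $\varepsilon=2e-1$. We have $\delta_1(\varepsilon)\neq0$, since the algebra of smooth functions of $U_2$ has no nontrivial projection. The frame $\operatorname{diag}(1,\varepsilon)$ gives the elliptic operator
$$D=\delta_1+iQ,\qquad Q=\tfrac12(\varepsilon\delta_2+\delta_2\varepsilon).$$
The operator $Q$ commutes with $\varepsilon$, and $\varepsilon Q=\delta_2+\omega$ with $\omega=\frac12\varepsilon\,\delta_2(\varepsilon)=\omega^*$. Hence $D^*D=L+X$ and $DD^*=L-X$, where
$$L=\delta_1^2+(\delta_2+\omega)^2,\qquad X=i[\delta_1,Q].$$

The operator $D_0=\delta_1+i(\delta_2+\omega)$ is oriented, and $D_0^*D_0=L+i\delta_1(\omega)$. As $\tau(\delta_1(\omega))=0$, Proposition 3.2 and Corollary 2.3(b) give $A(L)=0$. The principal symbol of $X$ is $i\delta_1(\varepsilon)\xi_2$, so Corollary 2.3(b) now gives
$$A(D^*D)+A(DD^*)=\frac\pi2\,\|\delta_1(\varepsilon)\|_2^2>0.\qquad∎$$

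## 4. Factorization and the two densities

For $k\in M_2(\mathcal A)$ put $L_k=\sum\delta_ik_{ij}\delta_j$. To pass to complex coordinates, let
$$E=\tfrac12\begin{pmatrix}1&1\\ i&-i\end{pmatrix},\qquad \Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad K=E^*kE=\begin{pmatrix}K_{00}&K_{01}\\K_{10}&K_{11}\end{pmatrix}.$$
Then $\sqrt2E$ is unitary and $E^*JE=\frac12\Sigma$. We have
$$L_k=(\partial,\ \bar\partial)\,K\binom{\bar\partial}{\partial},$$
and on the unit circle the principal symbol of $L_k$ is
$$p=K_{00}+K_{11}+K_{01}z+K_{10}z^{-1}.\tag{3}$$
Two matrices $k$ have the same $p$ exactly when they differ by $bJ$ for some $b\in\mathcal A$.

Now let $k$ be positive and invertible. Expand $p^{-1}=\sum G_nz^n$. The coefficients lie in $\mathcal A$ and satisfy $G_{-n}=G_n^*$, and $G=G_0$ is positive and invertible. Define
$$\mu=G_1G^{-1}.$$

Part (a) of the next lemma is the operator Fejér–Riesz factorization [Rb]. We prove it directly in order to stay inside $\mathcal A$. Part (b) is modelled on the extremal property of solutions of Riccati equations.

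**Lemma 4.1.**

*(a) The spectral radius of $\mu$ is less than one, and $G_n=\mu^nG$ for $n\ge0$. The element $G-\mu G\mu^*$ is positive and invertible. If $a$ denotes its inverse, then $p=(1-\mu z)^*a(1-\mu z)$ for $|z|=1$.*

*(b) There are greatest selfadjoint elements $b_\pm\in\mathcal A$ with $k\pm b_\pm J\ge0$. They are positive and invertible, and*
$$L_{k+b_+J}=(\bar\partial-\mu\partial)^*\,a\,(\bar\partial-\mu\partial).\tag{4}$$

*(c) $b_++b_-=2G^{-1}$.*

*Proof.* (a) Comparing coefficients in $pp^{-1}=1$ gives
$$K_{10}G_{n+1}+(K_{00}+K_{11})G_n+K_{01}G_{n-1}=0\qquad(n\ge1).$$
The $G_n$ decay exponentially in norm, since $p^{-1}$ is analytic in an annulus. The sequence $y_n=G_{n+1}G^{-1}-G_nG^{-1}\mu$, $n\geq 0$, satisfies the same recursion, and $y_0=0$.

Put $y=\sum_{n\ge1}y_nz^n$. Then $py$ contains no positive power of $z$, so $\oint y^*py=0$. Since $p$ is positive and invertible, $y=0$. Thus $G_n=\mu^nG$ for $n\geq 0$, and exponential decay shows that $\mu$ has spectral radius less than one.

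With $T=(1-\mu z)^{-1}$ we obtain
$$p^{-1}=TG+GT^*-G=T(G-\mu G\mu^*)T^*,$$
which proves the rest of (a).

(b) The matrix $K^+=(1,-\mu)^*a\,(1,-\mu)\ge0$ gives the same $p$ in (3) as $K$ does. So $K^+=K+\frac12b_+\Sigma$ for a selfadjoint $b_+\in\mathcal A$. This gives $k+b_+J\ge0$ and (4).

Suppose $k+bJ\ge0$, and put $d=b_+-b$. Then $K^+-\frac12d\Sigma\ge0$. Test this inequality on the column $(\mu,1)^{\mathsf T}$, which $K^+$ annihilates. The result is $d\ge\mu^*d\mu$. Iterating gives $d\ge\mu^{*n}d\mu^n\to0$, so $b\le b_+$. Small positive scalars $b$ are admissible, so $b_+$ is positive and invertible.

The same argument with $z$ replaced by $z^{-1}$ produces $b_-$, together with
$$K^-:=K-\tfrac12b_-\Sigma=(-\mu_-,1)^*a_-(-\mu_-,1),\qquad \mu_-=G\mu^*G^{-1},\qquad a_-^{-1}=G-G\mu^*G^{-1}\mu G .$$

(c) The Woodbury identity gives
$$a_-=G^{-1}+\mu^*a\mu.\tag{5}$$
Comparing the lower right entries of $K^-$ and $K^+$ gives $\frac12(b_++b_-)=a_--\mu^*a\mu=G^{-1}$. ∎

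**Proof of Theorem 1(a).** Apply Lemma 4.1 to $k=g^{-1}$, for which $G=\nu_{\rm sp}(g)$. Covariance follows from the maximality property, since $J$ commutes with $\mathcal A$.

If $g$ is self-compatible, the whole construction takes place in a commutative $C^*$-algebra and commutes with its characters. For a scalar real positive matrix $k$, the greatest $b$ with $k\pm bJ\ge0$ is $\sqrt{\det k}$. Hence $\nu_\pm(g)=\sqrt{\det g}$. ∎

## 5. The total curvature

Fix $g$ and $\nu$, and apply Section 4 to $k=\nu^{1/2}g^{-1}\nu^{1/2}$. By covariance, the elements $b_\pm$ of Lemma 4.1 are those of Theorem 1(b). Also $F=TG$.

The operator $\Delta_{g,\nu}$ is similar to the nonnegative selfadjoint operator
$$P_{g,\nu}=\nu^{-1/2}L_k\nu^{-1/2}.$$
By Lemma 2.1 and Corollary 2.3(a),
$$\mathcal K(g,\nu)=12\pi A(L_k).\tag{6}$$

For selfadjoint $\gamma,\eta\in\mathcal A$ define the bilinear form
$$B(\gamma,\eta)=\oint\tau\big(2\,\nabla\gamma\,F\,\nabla\eta\,F^*-\nabla\gamma\,G\,\nabla\eta\,G\big).$$

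**Lemma 5.1.** *We have $B(\gamma,\gamma)=\oint\tau(\nabla\gamma\,p^{-1}\nabla\gamma\,p^{-1})$. This is nonnegative, and it vanishes if and only if $\gamma$ is a scalar.*

*Proof.* The bilinear form $\langle X,Y\rangle=\oint\tau(\nabla\gamma\,X\,\nabla\gamma\,Y)$ is symmetric. The function $M=F-G$ contains only powers $z^n$ with $n\ge1$. On the unit circle $z=w^2$, and $\nabla\gamma$ is a combination of $w$ and $w^{-1}$. So the integrand of $\langle M,M\rangle$ contains only positive powers of $z$, and $\langle M,M\rangle=0$. Likewise $\langle M^*,M^*\rangle=0$.

Since $p^{-1}=G+M+M^*$,
$$\langle p^{-1},p^{-1}\rangle=\langle G,G\rangle+2\langle G,M+M^*\rangle+2\langle M,M^*\rangle=2\langle F,F^*\rangle-\langle G,G\rangle .$$
The left side equals $\oint\|p^{-1/2}\,\nabla\gamma\,p^{-1/2}\|_2^2$. It vanishes exactly when $\delta_1(\gamma)=\delta_2(\gamma)=0$. ∎

Let $L_+$ be the operator (4). For selfadjoint $\gamma\in\mathcal A$ put
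$$X_\gamma=L_{\gamma J}=\tfrac12(\partial\gamma\bar\partial-\bar\partial\gamma\partial).$$
This is a first-order operator with symbol $\nabla\gamma$. The key computation is the following.

**Lemma 5.2.** $\operatorname{Res}(X_\gamma L_+^{-1})=-B(\gamma,G^{-1})$.

*Proof.* Define elements of $\Psi$ by
$$Y_\gamma=\tfrac12(\gamma-S^{-1}\gamma S),\qquad \mathbf T=(1-\mu S)^{-1}\in\Psi_+,\qquad \mathbf T'=(1-S^{-1}\mu^*)^{-1}\in\Psi_- .$$
The leading symbols of $\mathbf T$ and $\mathbf T'$ are $T$ and $T^*$. We have $X_\gamma=\partial\,Y_\gamma\,\bar\partial$ and $L_+=\partial(1-S^{-1}\mu^*)a(1-\mu S)\bar\partial$. Therefore
$$\operatorname{Res}(X_\gamma L_+^{-1})=\operatorname{Res}\big(Y_\gamma\,\mathbf Ta^{-1}\mathbf T'\big).\tag{7}$$

*Step 1: the symbol of $Y_\gamma$.* The symbol of $S^{-1}\gamma S$ is obtained by expanding $z(\bar w+\bar\partial)(w+\partial)^{-1}$ in powers of $\partial,\bar\partial$ and applying the result to $\gamma$. It equals
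$$\gamma+\Big(\frac{\bar\partial(\gamma)}{\bar w}-\frac{\partial(\gamma)}w\Big)+\Big(\frac{\partial^2(\gamma)}{w^2}-\frac{\partial\bar\partial(\gamma)}{|w|^2}\Big)+\cdots$$
On the unit circle the term of degree $-1$ is $-2\nabla\gamma$. So $Y_\gamma$ has order $-1$, with leading symbol $\nabla\gamma$ there. The term of degree $-2$ gives
$$\operatorname{Res}(Y_\gamma G)=\operatorname{Res}(GY_\gamma)=\pi\,\tau\big(G\,\partial\bar\partial(\gamma)\big)=\oint\tau(\nabla\gamma\,\nabla G).\tag{8}$$

*Step 2: splitting $\mathbf Ta^{-1}\mathbf T'$.* Put $\mathbf N=\mathbf T-1=\mathbf T\mu S$ and $\mathbf N'=\mathbf T'-1=S^{-1}\mu^*\mathbf T'$. Since $a^{-1}=G-\mu G\mu^*$,
$$\mathbf Ta^{-1}\mathbf T'=(1+\mathbf N)G(1+\mathbf N')-\mathbf NS^{-1}GS\mathbf N'=G+\mathbf NG+G\mathbf N'+2\mathbf NY_G\mathbf N'.$$
The identities $SG=GS+2SY_G$ and $GS^{-1}=S^{-1}G+2Y_GS^{-1}$ give
$$\mathbf NG=\mathbf T\mu GS+2\mathbf NY_G,\qquad G\mathbf N'=S^{-1}G\mu^*\mathbf T'+2Y_G\mathbf N'.$$
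Hence
$$\mathbf Ta^{-1}\mathbf T'=G+\mathbf T\mu GS+S^{-1}G\mu^*\mathbf T'+2\,\mathbf TY_G\mathbf T'-2Y_G.\tag{9}$$

*Step 3: the residues.* Insert (9) into (7). The first term is given by (8).

The second and third terms contribute nothing. Indeed, $SY_\gamma=\frac12[S,\gamma]\in\Psi_+$ and $Y_\gamma S^{-1}=\frac12[\gamma,S^{-1}]\in\Psi_-$. So Lemma 3.1 gives
$$\operatorname{Res}(Y_\gamma\mathbf T\mu GS)=\operatorname{Res}(SY_\gamma\mathbf T\mu G)=0,\qquad \operatorname{Res}(Y_\gamma S^{-1}G\mu^*\mathbf T')=0 .$$

The last two terms give symbols of order $-2$, whose residues are computed from leading symbols. Adding up,
$$\operatorname{Res}(X_\gamma L_+^{-1})=\oint\tau\big(2\,\nabla\gamma\,T\,\nabla G\,T^*-\nabla\gamma\,\nabla G\big).$$
Finally substitute $\nabla G=-G\,\nabla(G^{-1})\,G$ and $TG=F$. ∎

**Proof of Theorem 1(b) and (c).** The operator $a^{1/2}(\bar\partial-\mu\partial)$ is oriented, so $A(L_+)=0$ by Proposition 3.2. Corollary 2.3(b) and Lemmas 5.1 and 5.2 then give
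$$A(L_++X_\gamma)=\tfrac12B(\gamma,G^{-1})+\tfrac14B(\gamma,\gamma)=\tfrac14B(\gamma,\gamma+2G^{-1}).$$
Take $\gamma=-b_+$. Then $L_++X_\gamma=L_k$, and $\gamma+2G^{-1}=b_-$ by Lemma 4.1(c). By (6),
$$\mathcal K(g,\nu)=-3\pi B(b_+,b_-),$$
which is (1). If $\nu=\nu_\pm(g)$, then $b_\pm=1$ and the right side vanishes. ∎

## 6. Proof of Theorem 2

We first determine the structure of Riemannian metrics.

**Lemma 6.1.** *For a real metric $g$, the following are equivalent.*

1. *$g$ is Riemannian.*
2. *$g=\rho^{1/2}g_1\rho^{1/2}$, where $\rho$ is a density and $g_1$ is self-compatible with $\det g_1=1$.*
3. *$\nu_+(g)$ is a scalar multiple of $\nu_-(g)$.*

*In that case $\rho=\nu_+(g)=\nu_-(g)=\nu_{\rm sp}(g)$.*

*Proof.* (1)⇒(2). Write $g=g_{11}^{1/2}g_0\,g_{11}^{1/2}$ with $g_0=\left(\begin{smallmatrix}1&x\\x&y\end{smallmatrix}\right)$. Then $g$ is Riemannian if and only if $g_0$ is. The upper right entry of $g_0^{-1}$ is $-x(y-x^2)^{-1}$. It is selfadjoint if and only if
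$$[x,y]=0.\tag{10}$$
So $g_0$ is self-compatible. Put $d=(y-x^2)^{1/4}$, and take the polar decomposition $g_{11}^{1/2}d=\rho^{1/2}u$ with $u$ unitary. Then $g_1=ud^{-2}g_0u^*$ has the required properties.

(2)⇒(3), and the last assertion, follow from Theorem 1(a).

(3)⇒(1). Use Section 4 with $k=\nu^{1/2}g^{-1}\nu^{1/2}$ and $\nu=\nu_{\rm sp}(g)$, so that $G=1$. The elements $b_\pm$ are proportional and their sum is $2$, so they are scalars. Also $\mu_-=\mu^*$, and therefore $(1,-\mu)\,\Sigma\,(-\mu_-,1)^*=0$.

It follows that $K^+\Sigma K^-=0$, that is, $(k+b_+J)J(k-b_-J)=0$. Multiply on the left by $k^{-1}$ and on the right by $J$:
$$JkJ+(b_+-b_-)J=b_+b_-\,k^{-1}.$$
Apply the map $j(m)=\frac i2(m_{12}-m_{21})$. We have $j(JkJ)=j(k)$ and $j(J)=1$. Also $j(k^{-1})=0$, because $g$ is real. Hence
$$j(k)=b_--b_+ .$$

On the other hand,
$$j(k)=K_{00}-K_{11}=a-a_-+\tfrac12(b_--b_+).$$
By (5) and $a(1-\mu\mu^*)=1$, we have $\tau(a_-)=1+\tau(a\mu\mu^*)=\tau(a)$. Taking traces in the two expressions for $j(k)$ gives $b_+=b_-$. Thus $j(k)=0$, so $g^{-1}$ is real. ∎

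**Proof of Theorem 2(a).** By Lemma 6.1, $b_+=b_-=b$, where $b=\nu^{1/2}\nu_{\rm sp}(g)^{-1}\nu^{1/2}$. So $\mathcal K(g,\nu)=-3\pi B(b,b)$, and Lemma 5.1 applies. ∎

**Proof of Theorem 2(c).** For $\nu=\nu_{\rm sp}(g)$ we have $b_++b_-=2$. Hence $\mathcal K=3\pi B(b_+,b_+)\ge0$. Equality holds if and only if $b_+$ is a scalar, that is, if and only if $\nu_+(g)$ and $\nu_-(g)$ are proportional. For real $g$, apply Lemma 6.1. ∎

For part (b) we need the exponential metric increasing property (see [Bh] for matrices), with its equality case. Let $\tau_2=\tau\circ\operatorname{tr}$, a faithful trace on $M_2(\mathcal A)$, and let $\|\cdot\|_2$ be its $L^2$ norm.

**Lemma 6.2.** *Let $x,y\in M_2(\mathcal A)$ be selfadjoint, and let $Z=\log(e^{x/2}e^ye^{x/2})$. Then $\tau_2(Z)=\tau_2(x)+\tau_2(y)$ and $\|Z-x\|_2\le\|y\|_2$. If equality holds in this inequality, then $[x,y]=0$.*

*Proof.* Let $Z_t=\log(e^{x/2}e^{ty}e^{x/2})$. Duhamel's formula gives
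$$V_t:=e^{-Z_t/2}\Big(\frac d{dt}e^{Z_t}\Big)e^{-Z_t/2}=\int_{-1/2}^{1/2}e^{sZ_t}\dot Z_te^{-sZ_t}\,ds=\psi(\operatorname{ad}Z_t)\dot Z_t,\qquad\psi(v)=\frac{\sinh(v/2)}{v/2}.$$
The element $V_t$ is selfadjoint and similar to $y$. So $\tau_2(\dot Z_t)=\tau_2(V_t)=\tau_2(y)$ and $\|V_t\|_2=\|y\|_2$.

The operator $\operatorname{ad}Z_t$ is selfadjoint on $L^2(\tau_2)$, and $\psi\ge1$ with equality only at $0$. Hence $\|\dot Z_t\|_2\le\|y\|_2$. Integrating over $[0,1]$ proves the first two claims.

Equality forces $\|\dot Z_0\|_2=\|V_0\|_2$. Then $[x,\dot Z_0]=0$, and so $y=V_0=\dot Z_0$ commutes with $x$. ∎

**Proof of Theorem 2(b).** If $g$ is self-compatible, then $\nu_{\rm HP}(g)=\sqrt{\det g}=\nu_{\rm sp}(g)$. By part (a), it remains to show that $\nu_{\rm HP}(g)=c\,\nu_{\rm sp}(g)$, with $c>0$ a scalar, forces $g$ to be self-compatible.

By Lemma 6.1, $g=e^{\varphi/2}e^He^{\varphi/2}$, where $\varphi=\log\nu_{\rm sp}(g)$, $H=\log g_1$ and $\operatorname{tr}H=0$. Put $Z=\log g$. The hypothesis says $\operatorname{tr}Z=2\varphi+2\log c$. Lemma 6.2 gives $\tau_2(Z)=2\tau(\varphi)$, so $c=1$. Thus both $H$ and $Z-\varphi$ are orthogonal to $\varphi$ in $L^2(\tau_2)$.

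Apply Lemma 6.2 with $(x,y)=(-\varphi,Z)$. It gives $\|H+\varphi\|_2\le\|Z\|_2$. By orthogonality, this says
$$\|H\|_2\le\|Z-\varphi\|_2 .$$
So equality holds in Lemma 6.2 for $(x,y)=(\varphi,H)$, and $[\varphi,H]=0$. Hence $\varphi$ commutes with the entries of $g_1$, and $g=e^\varphi g_1$ is self-compatible. ∎

## 7. Dependence on orientation is unavoidable

Let $x,y\in\mathcal A$ be selfadjoint with $C=i[x,y]\ne0$. Such elements exist whenever $\theta\notin\mathbb Z$. Since $\tau(C)=0$, the element $C$ is not a scalar. Consider the real metrics
$$g_t=\begin{pmatrix}1+tx&ty\\ty&1-tx\end{pmatrix}.$$

Suppose a rule for the density is given near $I$ by a noncommutative power series in the entries of $g-I$, and reduces to $\sqrt{\det g}$ for commuting variables. Along $g_t$ it must have the form
$$\nu_t=1-\tfrac12t^2(x^2+y^2)+\lambda t^2C+O(t^3),\qquad\lambda\in\mathbb R.$$
If the rule is invariant under the reflection $g_{12}\mapsto-g_{12}$, then $\lambda=0$.

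**Proposition 7.1.** *We have*
$$\mathcal K(g_t,\nu_t)=3\pi^2\big(\tfrac14-\lambda^2\big)\big(\|\delta_1(C)\|_2^2+\|\delta_2(C)\|_2^2\big)\,t^4+O(t^5).$$
*In particular, no reflection-invariant rule of this kind satisfies Gauss–Bonnet for all real metrics.*

*Proof.* Apply Section 4 to $k=g_t^{-1}$. Modulo $O(t^3)$,
$$K_{01}=-\tfrac t2(x-iy),\qquad K_{11}=\tfrac12\big(1+t^2(x^2+y^2-C)\big).$$
Since $K_{01}=-a\mu$ and $a=1+O(t)$, we get $\mu^*a\mu=\frac{t^2}4(x^2+y^2-C)+O(t^3)$.

Now $\nu_+(g_t)^{-1}=2(K_{11}-\mu^*a\mu)$, and $\nu_-(g_t)$ is obtained by replacing $y$ with $-y$. So
$$\nu_\pm(g_t)^{-1}=1+\tfrac12t^2(x^2+y^2\mp C)+O(t^3).$$
For the pair $(g_t,\nu_t)$ we therefore have $b_\pm=1+(\lambda\mp\frac12)t^2C+O(t^3)$, while $F$ and $G$ are $1+O(t)$. Insert these into (1). ∎

## 8. Metrics of constant curvature

Define the Gaussian curvature $\kappa=\kappa(g,\nu)$ by
$$R(P_{g,\nu})=\frac\pi3\,\nu^{1/2}\kappa\,\nu^{1/2}.$$
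By Lemma 2.1, $\kappa$ is selfadjoint and $\mathcal K(g,\nu)=4\pi^2\tau(\kappa\nu)$. For $\theta=0$, $g$ real and $\nu=\sqrt{\det g}$, it is the classical Gaussian curvature.

For $m\ge0$, let $W_m$ be the Banach $*$-algebra of series $\sum u_nU^n$ with norm $\sum(1+|n|)^m|u_n|$. Then $\mathcal A=\bigcap_mW_m$. In Theorem 4, "close" refers to the $W_2$ norm.

**Proof of Theorem 4.** Write $\nu(g)$ for the chosen rule, and put $R(g)=R(P_{g,\nu(g)})$.

*Step 1: analyticity.* Near $I$, both rules are analytic maps from $M_2(W_2)$ to $W_2$. In (2), with $\lambda=-1$, a Neumann series shows that $r_0$ is analytic in $g$ and has $W_2$ norm $O((1+|\xi|)^{-2})$. The operator $P_1(\xi)$ maps $W_2$ to $W_1$ and $W_1$ to $W_0$, with norms $O(|\xi|)$. The operator $P$ maps $W_2$ to $W_0$.

So $r_2$ is analytic in $g$ and is $O((1+|\xi|)^{-4})$ in $W_0$, uniformly for $g$ near $I$. Hence $R$ extends to an analytic map from a neighbourhood of $I$ in $M_2(W_2)$ to $W_0$. By density, it takes selfadjoint values on selfadjoint $g$.

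*Step 2: linearization.* The derivative of $R$ at $I$ in a real direction $x$ is a linear combination of derivatives of the entries $x_{ij}$. Its coefficients are scalars independent of $\theta$, because no product of two non-scalar factors occurs to first order. It is therefore given by the classical linearization of Gaussian curvature:
$$dR_I(x)=\frac\pi6\big(\delta_2^2(x_{11})+\delta_1^2(x_{22})-2\delta_1\delta_2(x_{12})\big).\tag{11}$$

*Step 3: solving the equation.* For real $g$ near $I$, selfadjoint $\varphi\in W_2$ with $\tau(\varphi)=0$, and $c\in\mathbb R$, put $g^\varphi=e^{\varphi/2}ge^{\varphi/2}$ and
$$\Phi(g,\varphi,c)=R(g^\varphi)-\frac\pi3\,c\,\nu(g^\varphi).$$
Then $\Phi(I,0,0)=0$. By (11), the derivative in $(\varphi,c)$ at this point is
$$(\varphi,c)\longmapsto\frac\pi6(\delta_1^2+\delta_2^2)(\varphi)-\frac\pi3c .$$
This is an isomorphism onto the selfadjoint part of $W_0$. By the implicit function theorem, for $g$ in a ball around $I$ the equation $\Phi=0$ has a unique small solution $(\varphi(g),c(g))$, and it depends smoothly on $g$.

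The automorphisms $\alpha_s(U^n)=e^{is\cdot n}U^n$ are isometries of each $W_m$ and commute with $\Phi$. By uniqueness, $\alpha_s(\varphi(g))=\varphi(\alpha_s(g))$. If $g$ has entries in $\mathcal A$, the right side is smooth in $s$, so $\varphi(g)\in\mathcal A$. Thus $g^{\varphi(g)}$ is a smooth metric of constant curvature $c(g)$.

*Step 4: the sign.* The constant $c(g)$ has the sign of the total curvature of $g^{\varphi(g)}$. Also $g^\varphi$ is Riemannian if and only if $g$ is. So for the rule $\nu_{\rm sp}$, Theorem 2 gives $c(g)=0$ if $g$ is Riemannian, and $c(g)>0$ otherwise.

Let $\theta\notin\mathbb Z$, and put $u=U_1+U_1^*$ and $v=U_2+U_2^*$, so that $[u,v]\ne0$. For small $t\ne0$, the real metric $\left(\begin{smallmatrix}1&tu\\tu&1+tv\end{smallmatrix}\right)$ is not Riemannian, by (10). It therefore yields constant positive curvature for the rule $\nu_{\rm sp}$.

For the rule $\nu_{\rm HP}$, take the Riemannian metric $g_t=\operatorname{diag}(1+tu,1+tv)$. The linearization (11) vanishes in this direction, so $\varphi(g_t)=O(t^2)$. The diagonal entries of $g_t^{\varphi(g_t)}$ then have commutator $t^2[u,v]+O(t^3)$, which is nonzero for small $t\neq 0$. By Theorem 2(b), $c(g_t)<0$.

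Finally, replacing $g$ by $\lambda g$ with $\lambda>0$ multiplies $\nu(g)$ by $\lambda$ and leaves $R(g)$ unchanged. It therefore divides $\kappa$ by $\lambda$. Rescaling the two examples gives $\kappa=+1$ and $\kappa=-1$. ∎

We do not know whether the first assertion of Theorem 4 holds for metrics far from $I$.
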